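\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Exact Sampling Threshold of the Blind Phaseless Short-Time Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many short-time Fourier magnitudes are needed to identify a generic signal of length $N$ together with an unknown window of length $W$ that moves in steps of size $L$. Bendory, Edidin and Eldar used up to $10L-3$ frequencies per section, and about $10(N+W)$ measurements in total. We prove that the $2L$ lowest frequencies of each section, together with one further measurement, are enough. After redundant samples of the two end sections are dropped, this amounts to $2(N+W-L)-1$ measurements.

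Both counts are optimal. A generic pair is not determined by any smaller set of measurements, nor by any set with at most $2L$ frequencies per section. The results cover all parameters $L<W\le N$. In particular, generic recovery is possible if and only if $N>2L$.
\end{abstract}

\section{Introduction}

In phase retrieval, one observes the moduli of Fourier coefficients and wishes to find the underlying signal. One Fourier transform does not determine a one-dimensional signal, so many instruments record several. In ptychography, a window slides along the signal and Fourier magnitudes are recorded at each position. The window is often unknown and has to be estimated from the same data~\cite{thibault}. The resulting model is the blind phaseless short-time Fourier transform (STFT).

For a signal of length $N$, a window of length $W$ and a step size $L$, Bendory, Edidin and Eldar~\cite{BEE} identified the trivial ambiguities of this model. Their main theorem bounds the number of frequencies per section needed to determine a generic pair by $10L-3$, which gives about $10(N+W)$ measurements. An earlier bound was quadratic in $N$~\cite{BSE}. Bendory, Cheng and Edidin~\cite{BCE} later treated the periodic variant of the model with fewer than $4N+2W$ measurements. Both linear bounds exceed the number of real unknowns, which is about $2(N+W)$, by a constant factor.

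This paper closes the gap for the model of~\cite{BEE}, both per section and in total. Theorem~\ref{thm:upper} shows that $2L$ frequencies per section and one additional measurement determine a generic pair. The frequencies may be the lowest ones, and if $N$ is prime they may be chosen arbitrarily. Theorem~\ref{thm:lower} shows that the additional measurement cannot be dispensed with, and that no other design uses fewer measurements.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:main} states the results and relates them to earlier work. Section~\ref{sec:single} contains three lemmas about a single section. The theorems are proved in Section~\ref{sec:proofs}, with one technical proposition deferred to the appendix.

\section{Problem formulation}\label{sec:model}

Throughout, $1\le L<W\le N$, and $[p,q]$ denotes an interval of integers. A signal $x\in\C^N$ and a window $w\in\C^W$ are indexed from $0$ and extended by zero. Their $m$th \emph{section} and its Fourier transform are
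\begin{equation}\label{eq:model}
y_m[n]=x[n]\,w[mL-n],\qquad \hat y[k,m]=\sum_{n=0}^{N-1}y_m[n]\,\eta_k^n ,
\end{equation}
where $\eta_k=e^{-2\pi\iota k/N}$ and $k\in\Z_N$. A \emph{measurement} is one of the numbers $|\hat y[k,m]|$. Put
\begin{equation}\label{eq:param}
M=\left\lceil\frac{N+W-1}{L}\right\rceil,\qquad \ell=N+W-1-(M-1)L,\qquad d=N+W-L .
\end{equation}
The sections are indexed by $m\in[0,M-1]$. Section $0$ has one entry, section $1$ has $L+1$ entries, and the last section has $\ell\in[1,L]$ entries.

The Fourier intensity of a vector with $p$ consecutive entries is determined by any $2p-1$ of its values. Hence section $0$ carries one independent measurement and the last section carries at most $2\ell-1$. We will use the identity
\begin{equation}\label{eq:count}
1+2L(M-2)+(2\ell-1)=2d-2 .
\end{equation}

\section{Main results}\label{sec:main}

We first recall two notions from~\cite{BEE}.

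\begin{defn}
A property holds for a \emph{generic} pair $(x,w)$ if it holds outside the zero set of a nonzero polynomial in the real and imaginary parts of $x$ and $w$.
\end{defn}

The \emph{trivial ambiguities} are the substitutions
\[
x[n]\mapsto\theta_1\theta_2^{\,n}\lambda_{n\bmod L}\,x[n],\qquad
w[j]\mapsto\theta_2^{\,j}\lambda_{-j\bmod L}^{-1}\,w[j],
\]
with $|\theta_1|=|\theta_2|=1$ and $\lambda\in(\C^\times)^L$. When $N=W$, they may also be composed with $(x,w)\mapsto(\overline w,\overline x)$. For a pair with nonzero entries, the sections determine $(x,w)$ up to $\lambda$, and $\theta_1,\theta_2$ act on the sections by $y_m\mapsto uv^my_m$ with $|u|=|v|=1$. So there are $2d-2$ real unknowns.

Our sampling sets must satisfy a standard condition.

\begin{defn}
A set $\Omega\subset\Z_N$ has \emph{full spark} if any $|\Omega|$ columns of the matrix $(\eta_k^n)_{k\in\Omega,\,n\in\Z_N}$ are linearly independent.
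\end{defn}

Consecutive frequencies have full spark, by the Vandermonde determinant. If $N$ is prime, every set has full spark, by Chebotar\"ev's theorem; see~\cite{ACM}. The following theorem is the main result of the paper.

\begin{thm}\label{thm:upper}
Let $N\ge 2L+1$. Choose sets $\Omega_m\subset\Z_N$ with
\[
|\Omega_0|=1,\qquad|\Omega_1|=2L+1,\qquad|\Omega_2|=\dots=|\Omega_{M-2}|=2L,\qquad|\Omega_{M-1}|=2\ell-1,
\]
such that $\Omega_2,\dots,\Omega_{M-2}$ have full spark. For instance, each set may consist of the lowest frequencies. Then a generic pair $(x,w)\in\C^N\times\C^W$ is determined among all pairs, up to trivial ambiguities, by the $2(N+W-L)-1$ measurements $|\hat y[k,m]|$, $k\in\Omega_m$.
\end{thm}

The next theorem is the converse. It holds for every choice of frequencies.

\begin{thm}\label{thm:lower}
Consider a set of measurements that has at most $2(N+W-L)-2$ elements, or that has at most $2L$ frequencies in each section. Then a generic pair shares these measurements with a pair that is not related to it by a trivial ambiguity.
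\end{thm}

Since a section has only $N$ frequencies, the two theorems settle every case.

\begin{corollary}\label{cor:all}
Let $1\le L<W\le N$. If $N\le 2L$, a generic pair is not determined even by all the measurements. If $N>2L$, the least number of measurements that determine a generic pair is $2(N+W-L)-1$, and the least $q$ such that $q$ frequencies per section suffice is $2L+1$.
\end{corollary}

The main theorem of~\cite{BEE} is stated without a lower bound on $N$, although its proof takes the frequencies to be distinct. Corollary~\ref{cor:all} shows that such a bound is needed and gives the exact one.

Some hypothesis on the frequencies is also needed in Theorem~\ref{thm:upper}. Take $L=1$, $W=2$, $N\ge4$ even and $\Omega_2=\{0,N/2\}$. Multiply all $x[n]$ with $n\ge2$ by the phase that turns $y_2[2]/y_2[1]$ into its conjugate. This is not a trivial ambiguity, and it changes no measurement. We do not know whether the additional measurement can always be moved from section $1$ to another inner section, and we make no claim about stability or algorithms.

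The proofs in~\cite{BEE,BCE} recover the whole Fourier intensity of one section after another. For a known window, the convex method of~\cite{JEH} uses $4L$ frequencies per section, under further assumptions. Two-dimensional blind uniqueness from complete diffraction patterns is studied in~\cite{FC}. With $2L$ frequencies, the sections cannot in general be solved in turn, because each of the first sections brings in $4L$ new real unknowns. We argue from the other end instead. We let the last section tend to zero and show that every competing solution has to degenerate in the same way.

Several ingredients come from earlier work. The observation that two generic solutions share their stresses is due to Connelly~\cite{Connelly} in rigidity theory. The link between stresses and orders of vanishing is familiar from likelihood geometry; see~\cite{SV}. Theorem~\ref{thm:lower} adapts the mod~$2$ degree argument that Gortler, Healy and Thurston~\cite{GHT} used for frameworks. Xu~\cite{Xu} used the same principle to show that $2n-1$ frame intensities do not determine a generic vector of $\C^n$, whereas $2n$ do for a generic frame~\cite{BalanCE}.

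\section{Phase retrieval from a single section}\label{sec:single}

For $\xi,\zeta\in\C^p$, define the Laurent polynomial
\[
A_{\xi,\zeta}(\eta)=\Big(\sum_{i=0}^{p-1}\xi_i\eta^i\Big)\Big(\sum_{i=0}^{p-1}\zeta_i\eta^{-i}\Big).
\]
For $\zeta=\overline\xi$ this is the Fourier intensity of $\xi$. Write $\xi^R$ for the reversed vector. We call $(\lambda\xi,\zeta/\lambda)$ a \emph{straight copy} of $(\xi,\zeta)$, and $(\lambda\zeta^R,\xi^R/\lambda)$ a \emph{reversed copy}. Both have the same $A$.

Say that $(\xi,\zeta)$ is \emph{generic over} a field $E\subset\C$ if its entries are algebraically independent over $E$. In that case $\eta^{p-1}A_{\xi,\zeta}=c\prod_{i=1}^{2p-2}(\eta-\rho_i)$, where $c$ and the $\rho_i$ are algebraically independent over $E$. Up to straight copies, a solution of $A_{\xi',\zeta'}=A_{\xi,\zeta}$ is given by assigning $p-1$ of the roots to $\xi'$, and all its entries are nonzero. The two factors are coprime, so the differential of $(\xi,\zeta)\mapsto A_{\xi,\zeta}$ has rank $2p-1$ and its kernel is spanned by $(\xi,-\zeta)$.

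The first lemma is a variant of the result of Beinert and Plonka~\cite{BP} that the modulus of one entry removes the nontrivial ambiguities of a generic vector.

\begin{lem}\label{lem:split}
Let $(\xi,\zeta)$ be generic over $E$, and let $\alpha,\tilde\alpha,\alpha',\tilde\alpha'$ be linear forms over $E$. Assume that $\alpha$ and $\tilde\alpha$ have the same nonempty support. If the support has more than one element, assume also that their nonzero coefficients are algebraically independent over $\mathbb Q$. If
\[
A_{\xi',\zeta'}=A_{\xi,\zeta}\qquad\text{and}\qquad\alpha'(\xi')\tilde\alpha'(\zeta')=\alpha(\xi)\tilde\alpha(\zeta),
\]
then $(\xi',\zeta')$ is a straight or reversed copy of $(\xi,\zeta)$.
\end{lem}

\begin{proof}
We may assume $p\ge2$. Let $I$ and $I'$ be the sets of roots assigned to $\xi$ and $\xi'$. The two sides of the second equation are $c\Phi'(\rho)$ and $c\Phi(\rho)$ for polynomials $\Phi',\Phi$ over $E$, so $\Phi'=\Phi$. This polynomial is invariant under the permutations that preserve $I$ and under those that preserve $I'$. If $I'$ is neither $I$ nor $I^c$, these permutations generate the symmetric group, so $\Phi$ is symmetric.

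Symmetry of $\Phi$ is a system of rational linear conditions on $\alpha\otimes\tilde\alpha$. By our assumption it therefore holds for $\alpha(\xi)\tilde\alpha(\zeta)=\xi_i\zeta_i$, where $i$ is in the support. In that case $\pm\Phi$ is the sum of the squarefree monomials with $p-1-i$ variables from $I$ and $i$ variables from $I^c$. This is not symmetric, a contradiction.
\end{proof}

For the other two lemmas, let $N\ge2L+1$ and let $\Omega$ be a full spark set of size $2L$. We write $e_i$ for the standard basis vectors.

\begin{lem}\label{lem:jac}
Let $0\le i\le L-1$. The $2L+1$ functions $A_{\xi,\zeta}(\eta_k)$, $k\in\Omega$, and $\xi_i\zeta_i$ on $\C^{L+1}\times\C^{L+1}$ have independent differentials at a generic point of the subspace $\xi_L=\zeta_L=0$.
\end{lem}

\begin{proof}
Write $\eta^{-L}\prod_{k\in\Omega}(\eta-\eta_k)=\sum_{j=-L}^Lc_j\eta^j$. This is a linear relation among $2L+1$ distinct columns, so every $c_j$ is nonzero by full spark. At $\xi=\zeta=e_0$, the differential of $A$ is $\sum\delta\xi_j\eta^j+\sum\delta\zeta_j\eta^{-j}$. Hence the first $2L$ differentials are independent there, and they vanish on
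\[
\delta\xi=(c_0,c_1,\dots,c_L),\qquad\delta\zeta=(0,c_{-1},\dots,c_{-L}).
\]
Extend this kernel vector continuously to the points $\xi=e_0$, $\zeta=e_0+\varepsilon e_i$. The value of $d(\xi_i\zeta_i)$ on it is $c_0+o(1)$ if $i=0$, and $\varepsilon(c_i+o(1))$ if $i\ge1$. This is nonzero for small $\varepsilon\ne0$.
\end{proof}

Up to scale, there is one nonzero functional $\omega(f)=\sum_{k\in\Omega}\omega_kf(\eta_k)$ that annihilates $\eta^j$ for all $|j|\le L-1$. All its weights $\omega_k$ are nonzero, and by full spark
\begin{equation}\label{eq:omega}
\omega(\eta^j)=0\iff j\in[-L+1,L-1]+N\Z .
\end{equation}
In particular, $\omega(\eta^{L})$, $\omega(\eta^{L+1})$, $\omega(\eta^{-L})$ and $\omega(\eta^{-L-1})$ are nonzero.

\begin{lem}\label{lem:supp}
Let $S,\tilde S$ be nonempty subsets of an interval of $2L$ integers, and suppose that $\omega(\eta^{n-\tilde n})=0$ for all $n\in S$, $\tilde n\in\tilde S$. Then $|S|+|\tilde S|\le2L$. If $|S|=|\tilde S|=L$, then $S=\tilde S$ and this set is an interval.
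\end{lem}

\begin{proof}
By~\eqref{eq:omega}, $S$ is disjoint in $\Z_N$ from $\tilde S+[L,N-L]$. The latter set is obtained from a translate of $\tilde S$ by adding $\{0,1\}$ a total of $N-2L\ge1$ times. Adding $\{0,1\}$ to a proper subset of $\Z_N$ enlarges it by the number of its maximal runs. Thus $|\tilde S|+N-2L\le N-|S|$, with equality only if $\tilde S$ is a cyclic interval.

If both sets have $L$ elements, then $\tilde S$ is a cyclic interval, the complement of $\tilde S+[L,N-L]$ is $\tilde S$ itself, and $S=\tilde S$ in $\Z_N$. Both sets lie in an interval of fewer than $N$ integers, so the same conclusions hold in $\Z$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Reduction of Theorem~\ref{thm:upper} to a complex statement}

The frequencies of the last section matter only through its Fourier intensity. We may therefore fix $\Omega_0$, $\Omega_1$ and full spark sets $\Omega_m$ of size $2L$ for \emph{all} $m\ge2$. The number $N\ge2L+1$ and the nodes $\eta_k$ stay fixed, while the lengths of the two signals vary.

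A \emph{shape} is a pair of lengths $(a,b)$ with $L<a,b\le N$. Its parameters $M,\ell,d$ are given by~\eqref{eq:param} with $(a,b)$ in place of $(N,W)$. The shape is \emph{full} if $\ell=L$.

Let $\V(a,b)$ be the set of arrays $y_m[n]=x[n]w[mL-n]$ with $x\in\C^a$ and $w\in\C^b$. The entries with $n$ in one residue class modulo $L$ form a matrix of rank at most one, and the sections are its antidiagonals. So $\V(a,b)$ is a product of $L$ varieties of such matrices. It is closed and irreducible of dimension $d$. The entries of two consecutive sections are algebraically independent, and can be completed by other entries to a system of rational coordinates.

To complexify, we replace $\overline y$ by an independent array $z$. A \emph{couple} of shape $(a,b)$ is a point $P=(y,z)$ of $\V(a,b)\times\V(a,b)$. Its measurement vector $F(P)$ has the coordinates
\[
F_{k,m}=Y_m(\eta_k)Z_m(\eta_k)\quad(k\in\Omega_m),\qquad
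Y_m(\eta)=\sum_ny_m[n]\eta^n,\qquad Z_m(\eta)=\sum_nz_m[n]\eta^{-n}.
\]
The map $F$ is invariant under the torus $T=(\C^\times)^2$, which acts by $(y_m,z_m)\mapsto(uv^my_m,u^{-1}v^{-m}z_m)$. Hence its rank is at most $2d-2$. It is also invariant under the swap
\[
\sigma:\ (y_m[n],z_m[n])\longmapsto(z_m[mL-n],y_m[mL-n]),
\]
which turns shape $(a,b)$ into shape $(b,a)$. A couple is \emph{generic} if it lies in no proper subvariety defined over $\Qb$.

\begin{thm}\label{thm:complex}
Let $P$ be a generic couple of shape $(a,b)$ with $\max(a,b)\ge2L+1$. Let $Q$ be any couple of a shape $(a',b')$ with $a'+b'=a+b$. If $F(Q)=F(P)$, then $Q\in T\cdot P$ or $Q\in T\cdot\sigma P$.
\end{thm}

By Chevalley's theorem, the couples $P$ for which the conclusion fails form a constructible set defined over $\Qb$. So it is enough to prove the theorem for one generic couple over one algebraically closed field, and the conclusion then holds on a nonempty Zariski open set.

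Theorem~\ref{thm:upper} follows. The couples $(y,\overline y)$ are Zariski dense, so the conclusion holds for the couple of a generic pair $(x,w)$. If $(x',w')$ has the same measurements, then $(y',\overline{y'})$ is the image of $(y,\overline y)$ or of $\sigma(y,\overline y)$ under some $(u,v)\in T$. Comparing the two components gives $|u|=|v|=1$. The second case requires $N=W$, and then $\sigma(y,\overline y)$ is the couple of $(\overline w,\overline x)$.

\subsection{Adding a section}\label{sec:add}

Let $(a_0,b_0)$ be a full shape with sections $0,\dots,h-1$. Then $h\ge3$ and $a_0+b_0-1=hL$. Its dimension is $d_0=(h-1)L+1$, it has $2d_0$ measurements, and its last section is supported on $[a_0-L,a_0-1]$.

Assume that $F$ has generic rank $2d_0-2$ for this shape; Proposition~\ref{prop:rank} will show that this is always so. The closure $H_0$ of the image of $F$ then has codimension two. Choose two polynomials $G=(G_1,G_2)$ over $\Qb$ that vanish on $H_0$ and have independent differentials at its generic point. For $G_1$ we take the functional $\omega$ of $\Omega_{h-1}$, applied to the measurements of section $h-1$.

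Let $P_0$ be a couple of this shape with nonzero entries; we call it the \emph{base}. Append $i$ new variables to the signal and $i'\le L$ to the window, where $1\le i+i'\le L+1$. Section $h$ is then supported on $J=[a_0-i',a_0+i-1]$. Its entry $n$ contains exactly one new variable, namely $x[n]$ if $n\ge a_0$, and $w[hL-n]$ if $n<a_0$. Given $\xi,\zeta\in\C^J$ and a parameter $t$, choose the new variables of the two arrays so that
\[
y_h=t\xi,\qquad z_h=t\zeta .
\]
Call the result $P(t)$. If $|J|=L+1$ there is also a section $h+1$, which we ignore. The measurements $F_{<h}$ of the earlier sections are polynomials in $t\xi$ and $t\zeta$, so
\begin{equation}\label{eq:expand}
G(F_{<h})=t\big(r(\xi)+\tilde r(\zeta)\big)+O(t^2)
\end{equation}
for linear maps $r,\tilde r:\C^J\to\C^2$ that depend on $P_0$.

We need the first components $\alpha,\tilde\alpha$ of $r,\tilde r$ explicitly. The new variable of entry $n$ occurs in section $h-1$ exactly when $L\le n\le(h-1)L$. We then say that $n$ is \emph{linked}. The indices $a_0-1$ and $a_0$ are linked. The coefficients $\alpha_n,\tilde\alpha_n$ vanish if $n$ is not linked. If $n$ is linked, then
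\begin{equation}\label{eq:alpha}
\alpha_n=\gamma_n\,\omega(\eta^{n^*}Z_{h-1}),\qquad\tilde\alpha_n=\tilde\gamma_n\,\omega(\eta^{-n^*}Y_{h-1}).
\end{equation}
Here $Y_{h-1},Z_{h-1}$ belong to $P_0$, and with $j=hL-n$,
\[
(n^*,\gamma_n)=\begin{cases}(n,\ w[j-L]/w[j]),&n\ge a_0,\\ (n-L,\ x[n-L]/x[n]),&n<a_0.\end{cases}
\]
The number $\tilde\gamma_n$ is the same ratio for $z$. If $|J|\le L$, then
\begin{equation}\label{eq:gamma}
\gamma_n=\frac{y_{h-2}[n-L]}{y_{h-1}[n^\circ]},\qquad\tilde\gamma_n=\frac{z_{h-2}[n-L]}{z_{h-1}[n^\circ]},\qquad\text{where }\{n^*,n^\circ\}=\{n,n-L\}.
\end{equation}

Suppose that $P_0$ is generic. The exponents of $\eta^{n^*}Z_{h-1}$ include $L$, $L+1$ or $-L$, so the values of $\omega$ in~\eqref{eq:alpha} are nonzero. The numerators of the $\gamma_n$ and $\tilde\gamma_n$ are distinct variables that do not occur in section $h-1$. Hence \emph{the coefficients $\alpha_n,\tilde\alpha_n$ of the linked indices are algebraically independent}.

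Finally, consider
\begin{equation}\label{eq:Psi}
\Psi_t(P_0,\xi,\zeta)=\big(F_{<h},\ t^{-1}G(F_{<h}),\ t^{-2}F_{\cdot,h}\big).
\end{equation}
For $t\ne0$ this map has the same fibers and the same rank as $F$. It extends regularly to $t=0$, where it equals $(F(P_0),C(\xi,\zeta))$ with
\[
C(\xi,\zeta)=\big(r(\xi)+\tilde r(\zeta),\ (A_{\xi,\zeta}(\eta_k))_{k\in\Omega_h}\big).
\]
By semicontinuity, for generic $P_0$ and small $t\neq0$,
\begin{equation}\label{eq:rank}
\operatorname{rank}dF\ \ge\ 2d_0-2+\operatorname{rank}dC .
\end{equation}

\begin{proposition}\label{prop:rank}
For every full shape $(a_0,b_0)$, the generic rank of $F$ is $2d_0-2$. At a generic base, the vectors $r(e_n)$ and $\tilde r(e_n)$ are linearly independent for $n=a_0$ and for $n=a_0-1$.
\end{proposition}

\begin{proof}
Let $(a,b)$ be full. Append one variable $x[a]$ to the signal of each array, but measure only the old sections. It suffices to show that $F$ has full rank $2d$ at some point where the two new variables vanish. Indeed, the old variables contribute rank at most $2d-2$, so this gives the rank and the case $n=a$. The case $n=a-1$ follows by applying $\sigma$. We use induction on the number of sections.

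Suppose there are three sections. Then $y_1$ and the enlarged $y_2$, supported on $[a-L,a]$, are free coordinates, and $y_0[0]y_2[L]=y_1[0]y_1[L]$. Therefore
\begin{equation}\label{eq:three}
F_{\cdot,0}\;y_2[L]z_2[L]=c_+c_-,
\end{equation}
where $c_\pm$ are the coefficients of $\eta^{\pm L}$ in $Y_1Z_1$. The $2L+1$ measurements of section $1$ are independent and determine $c_\pm$. Since $L\in[a-L,a-1]$, Lemma~\ref{lem:jac} shows that sections $0$ and $2$ add $2L+1$ to the rank. The total is $4L+2=2d$.

Suppose there are at least four sections, so that $\max(a,b)\ge2L+1$. Take the base shape $(a-L,b)$ if $a\ge b$, and $(a,b-L)$ otherwise, and let $J=[a-L,a]$. By~\eqref{eq:rank}, we must show that $dC$ is injective at a generic point of the subspace $\xi_a=\zeta_a=0$. Assume it is not.

By Lemma~\ref{lem:jac}, the common kernel of the $dA_{\xi,\zeta}(\eta_k)$ is a plane. It is spanned by $(\xi,-\zeta)$ and a vector $(\delta\xi,\delta\zeta)$ that depends only on $(\xi,\zeta)$. Since $dC$ is also singular at $(\lambda\xi,\zeta/\lambda)$,
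\[
\det\big(\lambda r(\xi)-\lambda^{-1}\tilde r(\zeta),\ \lambda r(\delta\xi)+\lambda^{-1}\tilde r(\delta\zeta)\big)=0\qquad\text{for all }\lambda\ne0 .
\]
The set $J\setminus\{a\}$ contains an index $n\in\{a_0-1,a_0\}$. By induction, $r(\xi)$ and $\tilde r(\zeta)$ are therefore independent. The coefficients of $\lambda^{\pm2}$ give $r(\delta\xi)=p\,r(\xi)$ and $\tilde r(\delta\zeta)=q\,\tilde r(\zeta)$ for scalars $p,q$, and the constant term gives $p+q=0$. Taking first components,
\[
\alpha(\delta\xi)\tilde\alpha(\zeta)+\alpha(\xi)\tilde\alpha(\delta\zeta)=0 .
\]
By algebraic independence, the coefficient of $\alpha_n\tilde\alpha_n$ vanishes, that is, $\delta\xi_n\zeta_n+\xi_n\delta\zeta_n=0$. So $d(\xi_n\zeta_n)$ vanishes on the whole plane, contrary to Lemma~\ref{lem:jac}.
\end{proof}

\subsection{Stresses}\label{sec:stress}

A \emph{stress} at a generic couple is a vector $s$ such that $\sum s_{k,m}\,d\log F_{k,m}=0$ there. Equivalently, $(s_{k,m}/F_{k,m})$ is conormal to the closure of the image of $F$. Since $y$ and $z$ vary independently,
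\begin{equation}\label{eq:stress}
\sum s_{k,m}\,d\log Y_m(\eta_k)=0,\qquad\sum s_{k,m}\,d\log Z_m(\eta_k)=0 .
\end{equation}
Call a vector $v$ \emph{affine} if $v_{k,m}=c+c'm$ for constants $c,c'$. Rescaling the sections of $y$ alone shows that affine vectors are orthogonal to all stresses.

We now fix the setting of the induction. Let $(a,b)$ be a shape with $a\ge b$ and $a\ge2L+1$, and let $h=M-1\ge3$. Put $a_0=a-\ell$. Then $2a_0\ge a+b-2\ell=hL+1-\ell>2L$, so $(a_0,b)$ is a full shape. Take a generic complex base $P_0$ of this shape, and let $E_0$ be the algebraic closure of the field generated by its entries. Take $J=[a_0,a-1]$ and $(\xi,\zeta)$ generic over $E_0$.

Then $P(t)$ is a generic couple of shape $(a,b)$ over the algebraically closed field $\K$ of complex Puiseux series in $t$. We write $\ord$ for the order in $t$, and $o(1)$ for a term of positive order. The \emph{limit} of a series of nonnegative order is its constant term.

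\begin{lem}\label{lem:stress}
The differential of $C$ is injective at $(\xi,\zeta)$, and $F$ has rank $2d-2$ at $P(t)$. There is a stress $s$ at $P(t)$ with the following properties.
\begin{enumerate}
\item All entries of $s$ have order at least $0$, and those in section $h$ have order at least $1$.
\item The sum $\bar s=\sum_ks_{k,h}$ has order exactly $1$.
\item A rational vector, indexed by the measurements of sections $m<h$, that is orthogonal to the limit $s(0)$ is orthogonal to all stresses at $P_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:rank}, $r(\xi)$ and $\tilde r(\zeta)$ are independent. The kernel of $dA$ is spanned by $(\xi,-\zeta)$, and $r(\xi)-\tilde r(\zeta)\ne0$. So $dC$ is injective, and~\eqref{eq:rank} gives the rank.

Keep only $2\ell-1$ frequencies in section $h$. This leaves $2d-1$ measurements, so they support a nonzero stress $s$. Scale it so that the least order of its entries is $0$. Differentiate with respect to the entries of $\xi$ and $\zeta$. The logarithmic derivatives of the earlier measurements are $O(t)$, while those of section $h$ form a constant matrix of rank $2\ell-1$. This proves 1).

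Differentiating with respect to $P_0$ now shows that $s(0)$ is a nonzero stress at $P_0$. Hence the covector $(s_{k,m}(0)/F_{k,m}(P_0))_{m<h}$ equals $\theta\circ dG$ for a nonzero linear form $\theta$ on $\C^2$. Differentiating along the rescalings of $\xi$ and of $\zeta$ gives
\[
\bar s=-t\,\big(\theta(r(\xi))+o(1)\big)=-t\,\big(\theta(\tilde r(\zeta))+o(1)\big).
\]
So $\theta$ annihilates $r(\xi)-\tilde r(\zeta)$. It cannot also annihilate $r(\xi)$, which proves 2).

For rational $v$ we have $v\cdot s(0)=\theta(\hat v)$, where $\hat v=dG\big((v_{k,m}F_{k,m}(P_0))\big)\in E_0^2$. If this is zero, then $\det(\hat v,r(\xi)-\tilde r(\zeta))=0$. As $(\xi,\zeta)$ is generic over $E_0$, the vector $\hat v$ is parallel to both $r(\xi)$ and $\tilde r(\zeta)$. Thus $\hat v=0$, which proves 3).
\end{proof}

\begin{lem}\label{lem:affine}
For a full shape, a rational vector $v$ that is orthogonal to all stresses at a generic couple is affine.
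\end{lem}

\begin{proof}
The last section carries the stress $(\omega_kF_{k,M-1})_k$. So the weights $v_{k,M-1}\omega_k$ annihilate all Laurent polynomials of degree at most $L-1$. By uniqueness of $\omega$, the vector $v$ is constant on the last section.

Suppose there are three sections. After subtracting an affine vector, $v$ is supported on section $1$. In~\eqref{eq:three}, $c_+$ and $c_-$ are nonproportional linear forms in the independent quantities $F_{k,1}$, and all their coefficients are nonzero by Lagrange interpolation. The logarithmic differential of~\eqref{eq:three} is a stress, because $d(y_2[L]z_2[L])$ is a combination of the $dF_{k,2}$. Orthogonality to it means that $D(c_+c_-)=0$, where $D=\sum_kv_{k,1}F_{k,1}\,\partial/\partial F_{k,1}$. Then $c_+$ divides $Dc_+$, so all $v_{k,1}$ equal one number $c$. Finally $D(c_+c_-)=2c\,c_+c_-$, so $c=0$.

If there are more sections, we may assume $a\ge b$ and use the stress of Lemma~\ref{lem:stress}. Letting $t\to0$ in $v\cdot s=0$ shows, by 3) and induction, that $v$ is affine on the sections $m<h$. Subtract this affine vector. What remains is a constant $c$ on section $h$, and $c\bar s=0$ gives $c=0$.
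\end{proof}

\subsection{Proof of Theorem~\ref{thm:complex}}

We use induction on the number of sections. Applying $\sigma$ if necessary, we are in the setting of Section~\ref{sec:stress} with $P=P(t)$. Let $Q=(y',z')$ be a couple over $\K$ of shape $(a',b')$ with $F(Q)=F(P(t))$.

\textbf{Step 0: the base.} We claim that $P_0$ has the following property.
\begin{quote}
$(\star)$ If a couple $Q_0$ has a full shape with $h$ sections and $F(Q_0)=F(P_0)$, then $Q_0$ or $\sigma Q_0$ has shape $(a_0,b)$ and has a last section that is a straight copy of that of $P_0$.
\end{quote}
For $h\ge4$ we have $\max(a_0,b)\ge2L+1$, so the induction hypothesis applies. It gives the stronger statement that $Q_0$ or $\sigma Q_0$ lies in $T\cdot P_0$.

For $h=3$, equation~\eqref{eq:three} shows that $y_2[L]z_2[L]$ is the same for both couples. By Lemma~\ref{lem:split}, their last sections are straight copies after a possible swap. The index $L$ must then occupy the same position in both last sections, so the shapes agree.

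\textbf{Step 1: the limit of $Q$.} The next proposition says that $Q$ degenerates in the same manner as $P(t)$. It is proved in the appendix, using $(\star)$.

\begin{proposition}\label{prop:limit}
After acting by an element of $T$ over $\K$, the couple $Q$ is obtained by adding a section
\[
y'_h=t(\xi'+o(1)),\qquad z'_h=t(\zeta'+o(1)),
\]
supported on $J'=[a'-\ell,a'-1]$, to a base of full shape whose entries all have order $0$. The limit $Q_0$ of this base satisfies $F(Q_0)=F(P_0)$, and $A_{\xi',\zeta'}=A_{\xi,\zeta}$.
\end{proposition}

We normalize $Q$ by $T$ and $\sigma$, using Step 0. If $h\ge4$, we arrange that $Q_0=P_0$. If $h=3$, we arrange that $Q_0$ and $P_0$ have the same shape and the same section $2$, and that $Q_0$ is defined over $E_0$. This is possible because section $1$ of $Q_0$ comes from a factorization of $Y_1Z_1$, and sections $1$ and $2$ determine section $0$.

\textbf{Step 2: first-order terms.} Let $r',\tilde r'$ be the maps of~\eqref{eq:expand} for $Q_0$ and $J'$, with first components $\alpha',\tilde\alpha'$. Equating the two expansions of $G(F_{<h})$ gives
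\[
r(\xi)+\tilde r(\zeta)=r'(\xi')+\tilde r'(\zeta').
\]
Let $E_1$ be the algebraic closure of the field generated over $E_0$ by the coefficients of $A_{\xi,\zeta}$. Write $(\xi,\zeta)=(\lambda\xi^1,\zeta^1/\lambda)$ with $\xi^1,\zeta^1$ defined over $E_1$. Then $\lambda$ is transcendental over $E_1$. Write $(\xi',\zeta')$ in the same way with a scalar $\lambda'$. In the basis $r(\xi^1),\tilde r(\zeta^1)$, the equation reads
\[
\lambda=p\lambda'+\tilde p/\lambda',\qquad1/\lambda=q\lambda'+\tilde q/\lambda',\qquad p,q,\tilde p,\tilde q\in E_1 .
\]
So $\lambda'$ is also transcendental over $E_1$. Multiplying the two equations gives $pq=\tilde p\tilde q=0$ and $p\tilde q+\tilde pq=1$. Therefore
\begin{equation}\label{eq:pairs}
\{r'(\xi'),\tilde r'(\zeta')\}=\{r(\xi),\tilde r(\zeta)\},
\end{equation}
and in particular $\alpha'(\xi')\tilde\alpha'(\zeta')=\alpha(\xi)\tilde\alpha(\zeta)$.

By Lemma~\ref{lem:split}, $(\xi',\zeta')$ is a straight or reversed copy of $(\xi,\zeta)$. Let $n\mapsto n'$ be the increasing bijection $J\to J'$ in the first case, and the decreasing one in the second. Under this identification, $\alpha\otimes\tilde\alpha$ equals $\alpha'\otimes\tilde\alpha'$ or $\tilde\alpha'\otimes\alpha'$, respectively. In both cases
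\begin{equation}\label{eq:diag}
\alpha_n\tilde\alpha_n=\alpha'_{n'}\tilde\alpha'_{n'}\qquad(n\in J).
\end{equation}
In particular, $n$ is linked if and only if $n'$ is.

\textbf{Step 3: the case $h=3$.} We show that we can arrange $Q_0=P_0$ in this case as well. In this step, $(y_1',z_1')$ denotes section $1$ of $Q_0$. By~\eqref{eq:alpha}, \eqref{eq:gamma} and~\eqref{eq:diag}, for linked $n$ the products $y_1[n-L]z_1[n-L]$ and $y'_1[n'-L]z'_1[n'-L]$ agree up to a nonzero factor that depends only on section $2$. Apply Lemma~\ref{lem:split} over the field $\Qb(y_2,z_2)$. It shows that $(y_1',z_1')$ is a straight or reversed copy of $(y_1,z_1)$.

If the copy is straight, an element of $T$ makes $Q_0=P_0$. If it is reversed and $L=1$, then the base shape is $(2,2)$ and section $2$ has one entry. Replacing $Q$ by $\sigma Q$ then brings us to the straight case.

It remains to exclude a reversed copy when $L\ge2$. Since $a\ge2L+1$, the linked indices of $J$ are $[a_0,2L]$.

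Suppose first that $a_0=2L$. For $n=2L$, the equality of the two products forces $n'=L$. The interval $J'$ reaches at least to $a_0-1$, so it contains the $L\ge2$ linked indices $[L,2L-1]$. But $J$ has only one linked index, a contradiction.

Suppose now that $a_0<2L$, and put $i=a_0-L$. By~\eqref{eq:alpha} and~\eqref{eq:gamma},
\[
\frac{\alpha_{a_0+1}}{\alpha_{a_0}}=\frac{y_1[i+1]}{y_1[i]}\cdot\frac{y_2[i]}{y_2[i+1]}\cdot\left(\frac{\omega(\eta^{L+1})}{\omega(\eta^L)}+\frac{z_2[i+1]}{z_2[i]}\right).
\]
This must be a ratio of two coefficients of $\alpha'$ or of $\tilde\alpha'$. The ratios for $\alpha'$ do not involve $y_1$, because $y_1'$ is a multiple of $z_1^R$. The ratios for $\tilde\alpha'$ depend on $z_2$ through a Laurent monomial, whereas $\omega(\eta^{L+1})\ne0$. Both cases are impossible.

\textbf{Step 4: the last section.} We now have $Q_0=P_0$, and Step 2 applies with this normalization. For a linked index $n$, the product $\alpha_n\tilde\alpha_n$ is $y_{h-2}[n-L]z_{h-2}[n-L]$ times a nonzero function of section $h-1$. The same holds for the primed coefficients. Sections $h-2$ and $h-1$ are algebraically independent, so~\eqref{eq:diag} gives $n'=n$ whenever $n$ or $n'$ is linked. In particular, the bijection fixes $a_0$.

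If the bijection were decreasing and $\ell\ge2$, it would send $a_0+1$ to the linked index $a_0-1$, which is impossible. Hence $J'=J$, the shapes of $Q$ and $P(t)$ agree, and $(\xi',\zeta')=(\lambda\xi,\zeta/\lambda)$ for some $\lambda$. Moreover $r'=r$ and $\tilde r'=\tilde r$. Since $r(\xi)$ and $\tilde r(\zeta)$ are independent, \eqref{eq:pairs} gives $\lambda=1$.

\textbf{Step 5: from the limit to $Q$.} Describe $P(t)$ and $Q$ by their coordinates $X$ and $X'$ in the domain of~\eqref{eq:Psi}. We have shown that $X'=X+o(1)$. Acting on $Q$ by an element of $T$ with limit $(1,1)$, we may assume that $y_0[0]$ and $y_1[0]$ are exactly the same for both couples.

On the slice where these two entries are fixed, $d\Psi_0$ is injective at $X$, by Proposition~\ref{prop:rank} and Lemma~\ref{lem:stress}. Since
\[
0=\Psi_t(X')-\Psi_t(X)=\big(d\Psi_0+o(1)\big)(X'-X),
\]
we get $X'=X$. This proves Theorem~\ref{thm:complex}, and with it Theorem~\ref{thm:upper}.\qed

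\subsection{Proof of Theorem~\ref{thm:lower}}

By~\eqref{eq:count}, a set with at most $2L$ frequencies per section is equivalent to a subset with at most $2d-2$ elements. So let $\Omega$ be a set of at most $2d-2$ pairs $(k,m)$.

We have $d\ge3$, with equality only for $(N,W,L)=(2,2,1)$. In that case the nodes are real, so $(\overline x,\overline w)$ has the same measurements as $(x,w)$. It is generically inequivalent, because the trivial ambiguities preserve $y_1[0]\overline{y_1[1]}$. From now on let $d\ge4$.

Write $\V=\V(N,W)$, and let $\hat y:\V\to\C^\Omega$ be the map~\eqref{eq:model}. Let $\pi:\C^\Omega\to\R^\Omega$ take the squared modulus of each coordinate. If $\pi\circ\hat y$ has generic real rank below $2d-2$, its generic fibers have dimension at least three. The arrays equivalent to a given one form a set of dimension two, so we are done. Assume therefore that the rank is $2d-2=|\Omega|$.

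Let $V$ be the Zariski closure of $\hat y(\V)\cap(\C^\times)^\Omega$ in $(\C^\times)^\Omega$. The trivial ambiguities act on $V$ through a compact group $\Gamma$. Its identity component $\Gamma^0$ consists of the multiplications by $(uv^m)_{(k,m)\in\Omega}$ with $|u|=|v|=1$. If $N\ne W$, then $\Gamma=\Gamma^0$. If $N=W$, then $\Gamma$ is generated by $\Gamma^0$ and the involution $\kappa:\hat y[k,m]\mapsto\eta_k^{mL}\,\overline{\hat y[k,m]}$. If $\dim\Gamma^0=2-e$, then $\dim_\C V\le d-e$, and the rank is at most $2\dim_\C V-(2-e)$. Hence $e=0$ and $\dim_\C V=d$.

Let $B_1$ be the union of the singular locus of $V$ and the Zariski closure of $V\setminus\hat y(\V)$. It is a proper $\Gamma$-invariant complex subvariety, so $\dim\pi(B_1)\le2(d-1)-2=2d-4$.

Let $B_2$ be the set of points of $V$ with nontrivial stabilizer in $\Gamma$. It is empty unless $N=W$. In that case $\kappa$ inverts the torus $\Gamma^0$, so every element of $\Gamma\setminus\Gamma^0$ is conjugate to $\kappa$. Thus $\pi(B_2)$ is the image of the fixed set of the antiholomorphic map $\kappa$, and its dimension is at most $d\le2d-4$.

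The map $\pi:V\to\R_{>0}^\Omega$ is proper. So $\pi(B_1\cup B_2)$ is a closed semialgebraic set of codimension at least two, and its complement $U$ is connected. The induced map
\[
\big(V\cap\pi^{-1}(U)\big)/\Gamma\longrightarrow U
\]
is a proper smooth map between manifolds of dimension $2d-2$. Hence the number of preimages of a regular value has constant parity.

Since $d<2d-2$, the variety $V$ lies in the zero set of a nonzero polynomial. So $\pi(V)$ misses the nonempty open set where one monomial of this polynomial dominates the sum of the moduli of the others. The parity is therefore even.

The points that are not regular values in $U$ lie in a real algebraic hypersurface, and the image of $\pi\circ\hat y$ has interior. So the measurements of a generic pair form a regular value in $U$. This value has a second preimage modulo $\Gamma$. That preimage lies outside $B_1$, so it comes from a pair $(x',w')$, which is not equivalent to $(x,w)$.\qed

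\appendix[Proof of Proposition~\ref{prop:limit}]

Write $\V=\V(a',b')$, and let $s$ be the stress of Lemma~\ref{lem:stress}. The closure of $F(\V\times\V)$ is irreducible, is defined over $\Qb$, and has dimension at most $2d-2$. It contains $F(P(t))$, which has transcendence degree $2d-2$. So it equals the closure of the image for shape $(a,b)$. Consequently, \eqref{eq:stress} holds at $Q$ with the same $s$.

\textbf{Step 1: orders of the Fourier coefficients.} Put $v_{k,m}=\ord Y'_m(\eta_k)$. Apply~\eqref{eq:stress} to the tangent vector $t\,dy'/dt$ and let $t\to0$. This gives $\sum_{m<h}\sum_ks_{k,m}(0)v_{k,m}=0$. By Lemmas~\ref{lem:stress} and~\ref{lem:affine}, $v$ is affine on the sections $m<h$. After acting by $T$, we may therefore assume
\[
\ord Y'_m(\eta_k)=\ord Z'_m(\eta_k)=0\qquad(m<h,\ k\in\Omega_m).
\]
In the last section, $Y'_hZ'_h=t^2A_{\xi,\zeta}$ as Laurent polynomials. Hence
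\[
y'_h=t^{\mu}(\xi'+o(1)),\qquad z'_h=t^{\tilde\mu}(\zeta'+o(1)),\qquad\mu+\tilde\mu=2,
\]
where $A_{\xi',\zeta'}=A_{\xi,\zeta}$ and all entries of $\xi',\zeta'$ are nonzero. The proposition is invariant under $\sigma$, so we may assume $\mu\le1\le\tilde\mu$.

\textbf{Step 2: boundedness.} Consider either array, and suppose that its last section has nonnegative order. We claim that all its entries do. Otherwise, multiply the array by a power of $t$ and take the limit. This gives a nonzero element of $\V$ whose last section vanishes, as do all its sampled Fourier coefficients.

In a nonzero matrix of rank one, the first nonzero antidiagonal has only one nonzero entry. So the first nonzero section $m$ of this element has at most $L$ nonzero entries. Its coefficients cannot all vanish on $\Omega_m$, by full spark if $m\ge2$ and by counting roots if $m\le1$. This proves the claim.

\textbf{Step 3: a bound on the orders.} Factor such an array into a signal $x'$ and a window $w'$ with entries of nonnegative order. Call $x'[n]$ and $w'[hL-n]$, for $n\in J'$, its \emph{corner variables}. They correspond to the last row and the last column of $\ell$ different residue classes.

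For each $n\in J'$, let $u_n$ be the corner variable of larger order. Apply~\eqref{eq:stress} to the vector $\sum_nu_n\,\partial/\partial u_n$. Section $h$ contributes $\bar s$, and every other term has order at least $\min_n\ord u_n$. Since $\ord\bar s=1$,
\begin{equation}\label{eq:euler}
\min_{n\in J'}\ \max\big(\ord x'[n],\ \ord w'[hL-n]\big)\le1 .\tag{A.1}
\end{equation}
Applied to $z'$, this gives $\tilde\mu\le2$. So $\mu\ge0$, and Steps 2 and 3 apply to $y'$ as well. Let $(y^*,z^*)$ be the limit of $Q$. Its measurements in the sections $m<h$ equal $F(P_0)$.

\textbf{Step 4: a dimension count.} Let $g$ be the number of corner variables of $y'$ with positive order. Let $\W\subset\V$ be the irreducible subvariety on which the corresponding rows and columns vanish. Define $\tilde g$ and $\tilde\W$ from $z'$ in the same way. Then $(y^*,z^*)\in\W\times\tilde\W$.

A residue class that meets $J'$ has at least $h\ge3$ antidiagonals, so its variety of matrices has dimension at least three. Each deleted row or column lowers this dimension by one, unless the whole class is annihilated. Hence $\dim\W\le d-g$, with equality only if no class is annihilated. The same holds for $\tilde\W$.

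Let $\mathcal O$ be the Zariski closure over $\Qb$ of the orbit $T\cdot(y^*,z^*)$. The orbit has dimension two. So $\dim\mathcal O$ exceeds by at least two the transcendence degree of any family of $T$-invariant functions evaluated at $(y^*,z^*)$. Using $F(P_0)$, we get
\begin{equation}\label{eq:dim}
2d-2\ell\ \le\ \dim\mathcal O\ \le\ 2d-g-\tilde g .\tag{A.2}
\end{equation}

Let $S$ and $\tilde S$ be the supports of section $h-1$ on $\W$ and $\tilde\W$. They lie in $[a'-\ell-L,a'-1]$. Whenever $\mathcal O=\W\times\tilde\W$, the relation $G_1=0$ holds identically on this product. Then $\omega(\eta^{n-\tilde n})=0$ for all $n\in S$ and $\tilde n\in\tilde S$, so Lemma~\ref{lem:supp} applies.

\textbf{Step 5: the case $\mu>0$.} Here $g,\tilde g\ge\ell$, so equality holds throughout~\eqref{eq:dim}. Thus $\mathcal O=\W\times\tilde\W$, no class is annihilated, and in each pair of corner variables exactly one has positive order. That order is $\mu$ for $y'$ and $\tilde\mu$ for $z'$. By~\eqref{eq:euler} we have $\mu,\tilde\mu\le1$, and so $\mu=\tilde\mu=1$.

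Let $I\subset J'$ be the set of $n$ for which $x'[n]$ has positive order in the factorization of $y'$. Then
\[
S=(I-L)\ \cup\ [a'-L,a'-\ell-1]\ \cup\ (J'\setminus I),
\]
and similarly for $\tilde S$. Both sets have $L$ elements, so by Lemma~\ref{lem:supp} they are the same interval. It follows that $I$ consists of the largest $i=|I|$ elements of $J'$, and that it is the same set for both arrays. Therefore $\W=\tilde\W$ is the variety of arrays with lengths $(a'-i,\ b'-\ell+i)$.

Both lengths are at least $L$, since no class is annihilated. If one of them were $L$, all entries would be free, and the $h\ge3$ sections could be rescaled independently. The measurements would then have transcendence degree at most $2d_0-3$, which is false. So the two lengths form a full shape. All entries of $Q_0=(y^*,z^*)$ in this shape are nonzero, because $\mathcal O=\W\times\tilde\W$. This is the assertion of the proposition.

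\textbf{Step 6: the case $\mu=0$ does not occur.} Here $g=0$ and $\tilde\mu=2$. By~\eqref{eq:euler}, both corner variables of $z'$ have positive order for some $n_0\in J'$. So $\tilde g\ge\ell+1$.

The roots of $y^*_h$ are $\ell-1$ of the roots of $A_{\xi,\zeta}$, and these are algebraically independent over $E_0$. Adding the ratios of the entries of $y_h^*$ to the invariant functions improves the lower bound in~\eqref{eq:dim} to $2d-\ell-1$. Thus $\tilde g=\ell+1$, no class is annihilated, and $\mathcal O=\V\times\tilde\W$.

The class of $n_0$ contributes the two indices $n_0-L$ and $n_0$ to $S$, and none to $\tilde S$. Every other class contributes at least one index to $S$ and exactly one to $\tilde S$. The measurements of section $h-1$ are nonzero, so $\tilde S\neq\emptyset$ and $L\ge2$. Lemma~\ref{lem:supp} gives $|S|=L+1$. As $S$ is an interval that contains $\tilde S$,
\[
S=[n_0-L,n_0],\qquad\tilde S=[n_0-L+1,n_0-1].
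\]
So $Y^*_{h-1}Z^*_{h-1}$ is a Laurent polynomial of degree at most $L-1$. It agrees at $2L$ nodes with the polynomial $Y_{h-1}Z_{h-1}$ of $P_0$, and hence equals it. Of its $2L-2$ roots, $L$ belong to $y^*_{h-1}$. Among these $L$ roots there is one that $P_0$ assigns to $y_{h-1}$ and one that it assigns to $z_{h-1}$.

Replace $(y^*,z^*)$ by a generic $T$-translate, which is a generic point of $\V\times\tilde\W$. The $L$ roots are then algebraically independent over $z^*$, the leading entry of $y^*_{h-1}$, and the remaining rational coordinates of $y^*$. So there is an automorphism $\tau$ of $\C$ over $\Qb$ that exchanges the two chosen roots and fixes both $(y^*,z^*)$ and all the other roots.

The couple $\tau(P_0)$ has the same shape and the same measurements as $P_0$. The set of roots it assigns to $y_{h-1}$ differs from that of $P_0$ in exactly one element. By $(\star)$, these two sets must be complementary and the shape must be symmetric. This means $L=2$ and $a_0=b$. But then $a_0+b=2h+1$ is odd, a contradiction.\qed

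\end{document}
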